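\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\def\findemo{\hfill \rule{6pt}{6pt}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ejem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{On the convex envelope of an $\varepsilon$-uniformly convex function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grelier and Raja proved that a function which is uniformly convex for pairs of points at distance at least $\varepsilon$ passes this property on to its closed convex envelope, for every distance greater than $\varepsilon$. We give a half-page proof that uses only an identity between five points of a segment and the definition of the envelope. It treats bounded and unbounded domains together and yields an explicit modulus of the right order. We also show that the variant for pseudometrics needs an additional hypothesis, and we prove it when the balls are convex.
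\end{abstract}

\maketitle

\section{Introduction}

In what follows $(X,\|\cdot\|)$ is a real Banach space, and our terminology is that of Convex Analysis \cite{BV,Za}. The letter $f$ stands for a proper function, that is, $f:X\to\R\cup\{+\infty\}$ and the set $\dom(f)=\{f<+\infty\}$ is nonempty. Neither convexity nor semicontinuity is required of $f$ or of its domain. The greatest lower semicontinuous convex minorant of $f$ is called its convex envelope and is written $\breve f$. For $x,y\in\dom(f)$ we put
$$ \Delta_f(x,y)=\frac{f(x)+f(y)}{2}-f\left(\frac{x+y}{2}\right). $$

\begin{defi}
Given $\varepsilon,\delta>0$, we call $f$ $\varepsilon$-uniformly convex with constant $\delta$ if $\Delta_f(x,y)\geq\delta$ for all $x,y\in\dom(f)$ with $\|x-y\|\geq\varepsilon$. We call it $\varepsilon^+$-uniformly convex if it is $\varepsilon'$-uniformly convex, with some constant, for each $\varepsilon'>\varepsilon$.
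\end{defi}

Observe that the condition forces the midpoint of such a pair to lie in $\dom(f)$. Functions that satisfy it for all $\varepsilon>0$ go back to Levitin and Polyak \cite{LePo}, and an account of their theory is given in \cite[Section 3.5]{Za}. The case of a single $\varepsilon$ was studied by Grelier and Raja \cite{GR}. They built such functions from dyadic trees and, after making them convex, obtained among other things a new proof of Enflo's renorming theorem \cite{Enflo}. The central result of their paper is the last assertion of the following statement, see \cite[Theorem 1.3]{GR}. The inequality makes it quantitative.

\begin{theo}\label{main}
Let $f$ be $\varepsilon$-uniformly convex with constant $\delta$, and suppose that $\breve f$ is proper. Then
\begin{equation}\label{eq-main}
\Delta_{\breve f}(x,y)\geq\delta\left(\frac{\|x-y\|}{\varepsilon}-1\right)\qquad\text{for all } x,y\in\dom(\breve f).
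\end{equation}
In particular, $\breve f$ is $\varepsilon^+$-uniformly convex.
\end{theo}

The only earlier proof we know is the one in \cite[Section 3]{GR}. There, uniform convexity is first translated into a property of the slices of the epigraph, and bounded domains are handled with a technique from the theory of the Radon--Nikod\'ym property. Then an algorithm that rearranges convex combinations is used to localize the envelope. Finally, close pairs and distant pairs are treated by separate arguments.

None of these steps is needed here. The hypothesis bounds $\Delta_f(x,y)$ from below by a step function of the distance. We replace that step by an \emph{affine} function of the distance. The resulting lower bound for $f(x)+f(y)$ is convex in $x$ and in $y$, so it is automatically a lower bound for $\breve f(x)+\breve f(y)$.\\

Both ingredients have precedents. The replacement is possible because $\Delta_f$ grows quadratically with the distance (Lemma \ref{doubling}). For convex functions this growth is classical, see \cite[Proposition 3.5.1]{Za}, and it is used in \cite{GR} to obtain coercivity \emph{after} convexifying. For midpoint inequalities without convexity, it is obtained by subdividing the segment in Mak\'o, Nikodem and P\'ales \cite[Theorem 1]{MNP}. The passage to $\breve f$ is the standard argument showing that the envelope of $f(x)+f(y)$ is $\breve f(x)+\breve f(y)$. Our contribution is to notice that these two facts, both proved below, already give the theorem.\\

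Section 2 contains the whole proof of Theorem \ref{main}, followed by two examples on its sharpness. The remaining sections are complements. Section 3 concerns a variant stated in \cite{GR} in which the norm is replaced by a pseudometric. That variant is false in full generality, and we prove it for pseudometrics with convex balls. In Section 4 we recover the theorems of \cite{GR} on coercivity and on trees. All references to \cite{GR} are to its arXiv version.

\section{Passing to the convex envelope}

We start by checking that doubling the distance multiplies the constant by four.

\begin{lema}\label{doubling}
Let $f$ be $\varepsilon$-uniformly convex with constant $\delta$ and let $k\geq0$ be an integer. If $x,y\in\dom(f)$ and $\|x-y\|\geq2^k\varepsilon$, then $\Delta_f(x,y)\geq4^k\delta$.
\end{lema}

\noindent
{\bf Proof.} The case $k=0$ is the hypothesis. For $k\geq1$, let $x,u,m,v,y$ be the five equally spaced points from $x$ to $y$. Each of the pairs $(x,m)$, $(u,v)$, $(m,y)$ is at distance $\|x-y\|/2\geq2^{k-1}\varepsilon$. The hypothesis gives first $m\in\dom(f)$ and then $u,v\in\dom(f)$. Expanding the terms, we see that
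$$ \Delta_f(x,y)=\Delta_f(x,m)+2\Delta_f(u,v)+\Delta_f(m,y), $$
and the right-hand side is at least $4\cdot4^{k-1}\delta$ by induction.\findemo\\

\noindent
{\bf Proof of Theorem \ref{main}.} The function
$$ \Phi(x,y)=2\breve f\left(\frac{x+y}{2}\right)+2\delta\left(\frac{\|x-y\|}{\varepsilon}-1\right) $$
is convex and lower semicontinuous in each variable. We claim that
\begin{equation}\label{eq-raw}
\Phi(x,y)\leq f(x)+f(y)\qquad\text{for all } x,y\in X.
\end{equation}
We may assume $x,y\in\dom(f)$. Put $s=\|x-y\|/\varepsilon$. If $s<1$, then $\Phi(x,y)\leq\breve f(x)+\breve f(y)\leq f(x)+f(y)$ because $\breve f$ is convex. Otherwise $2^k\leq s<2^{k+1}$ for some integer $k\geq0$. Then $s-1<2^{k+1}-1\leq4^k$, and Lemma \ref{doubling} gives
$$ \Phi(x,y)\leq2f\left(\frac{x+y}{2}\right)+2\cdot4^k\delta\leq f(x)+f(y). $$

Now we change $f$ into $\breve f$ in (\ref{eq-raw}), one variable at a time. For $y\in\dom(f)$, the function $\Phi(\cdot,y)-f(y)$ is a lower semicontinuous convex minorant of $f$, so it lies below $\breve f$. This means that, for $x\in\dom(\breve f)$, the function $\Phi(x,\cdot)-\breve f(x)$ is a minorant of $f$. Being convex and lower semicontinuous, it also lies below $\breve f$. Thus $\Phi(x,y)\leq\breve f(x)+\breve f(y)$, which is (\ref{eq-main}). For $\varepsilon'>\varepsilon$, it follows that $\breve f$ is $\varepsilon'$-uniformly convex with constant $\delta(\varepsilon'-\varepsilon)/\varepsilon$.\findemo

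\begin{rema}\label{seminorm}
The same proof works when the distance $\|x-y\|$ is replaced by $p(x-y)$, where $p$ is any lower semicontinuous seminorm on $X$.
\end{rema}

In the next two examples $X=\R$ and $\varepsilon=\delta=1$.

\begin{ejem}
The envelope may fail to be $\varepsilon$-uniformly convex, and the linear dependence on $\|x-y\|-\varepsilon$ in (\ref{eq-main}) is of the right order near $\varepsilon$.
\end{ejem}

\noindent
{\bf Proof.} Let $f(x)$ be $0$ for $|x|<1/2$, $2$ for $1/2\leq|x|<1$, and $+\infty$ elsewhere. If $x,y\in(-1,1)$ and $|x-y|\geq1$, then $f$ vanishes at the midpoint and equals $2$ at one of the two points at least. Hence $\Delta_f(x,y)\geq1$. On $[-1,1]$ we have $\breve f(x)=\max\{0,4|x|-2\}$, so $\Delta_{\breve f}(-t/2,t/2)=2(t-1)$ for $1\leq t\leq2$.\findemo

\begin{ejem}
The right-hand side of (\ref{eq-main}) cannot be multiplied by any constant greater than $1$.
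\end{ejem}

\noindent
{\bf Proof.} For $1/2\leq b<1$, let $f(0)=0$, $f(\pm b)=1$, and $f=+\infty$ elsewhere. The only pair to be tested is $(-b,b)$, and $\Delta_f(-b,b)=1$. Since $\breve f(x)=|x|/b$ on $[-b,b]$, we also have $\Delta_{\breve f}(-b,b)=1$. The bound in (\ref{eq-main}) is $2b-1$, which tends to $1$ as $b\to1$.\findemo

\section{Replacing the norm by a pseudometric}

Uniform convexity with respect to a pseudometric $d$ is defined by writing $d(x,y)\geq\varepsilon$ in place of $\|x-y\|\geq\varepsilon$. In \cite[Theorem 3.4]{GR} the $\varepsilon^+$-uniform convexity of $\breve f$ is asserted for every $d$ that is uniformly continuous with respect to the norm, provided that $f$ is bounded below and has bounded domain. Some further restriction on $d$ is necessary.

\begin{ejem}
There are a bounded function $f$ on $[-2,2]$ and a Lipschitz pseudometric $d$ such that, with respect to $d$, the function $f$ is $3/2$-uniformly convex and $\breve f$ is not $2$-uniformly convex.
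\end{ejem}

\noindent
{\bf Proof.} Let $f(x)=x^2$ for $|x|<2$, let $f(\pm2)=0$, and take
$$ d(x,y)=|\sin(\pi x/2)-\sin(\pi y/2)|. $$
Suppose $d(x,y)\geq3/2$. Since $d(\pm2,\cdot)\leq1$, both points lie in $(-2,2)$. Moreover $|x-y|\geq3/\pi$, so $\Delta_f(x,y)=(x-y)^2/4\geq9/(4\pi^2)$. On the other hand, $\breve f$ vanishes on $[-2,2]$, while $d(-1,1)=2$.\findemo\\

The reason is that the proof of \cite[Lemma 3.3]{GR} applies a bound for the $d$-diameter of a set to its closed convex hull. That step is valid when the balls of $d$ are convex, and then the assertion is true. The next proof is a condensed form of the argument of Grelier and Raja, with a convex minorant taking the place of the decomposition of the epigraph.

\begin{prop}
Let $C\subset X$ be closed, convex and bounded, and let $d$ be a uniformly continuous pseudometric on $C$ whose closed balls are convex. Let $f$ be bounded below, with $\dom(f)\subset C$, and $\varepsilon$-uniformly convex with respect to $d$ with constant $\delta$. Given $\varepsilon'>\varepsilon$, choose $\tau>0$ such that $\|u-v\|<\tau$ implies $d(u,v)<(\varepsilon'-\varepsilon)/2$, and put $M=\max\{\tau,\diam(C)\}$. Then $\breve f$ is $\varepsilon'$-uniformly convex with respect to $d$ with constant $\delta\tau/(2M)$.
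\end{prop}

\noindent
{\bf Proof.} Note that $\breve f$ is proper and $\dom(\breve f)\subset C$. Let $a\leq f$ be a continuous affine function, and put $A=\{f<a+\delta\}$ and $K=\conv(A)$. Any $u,v\in A$ satisfy $d(u,v)<\varepsilon$, since otherwise we would have $f<a$ at their midpoint. Using the convexity of the balls in one variable and then in the other, we get $d\leq\varepsilon$ on $K\times K$.

Let $\rho$ be the norm distance to $K$, or the constant $M$ if $K$ is empty. As $\rho=0$ on $A$ and $\rho\leq M$ on $C$, the continuous convex function $a+\delta\rho/M$ lies below $f$, hence below $\breve f$. If $x,y\in\dom(\breve f)$ and $d(x,y)\geq\varepsilon'$, the triangle inequality for $d$ shows that $\rho(x)$ and $\rho(y)$ cannot both be less than $\tau$. Therefore
$$ \breve f(x)+\breve f(y)\geq2a\left(\frac{x+y}{2}\right)+\frac{\delta\tau}{M}. $$
The supremum of all such functions $a$ is $\breve f$, by the Hahn--Banach theorem, and the result follows.\findemo

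\section{Recovering two applications}

The next statement contains \cite[Theorem 1.2]{GR}, which is deduced there from the theorem on the envelope. In fact Lemma \ref{doubling} suffices, and it allows us to keep $\varepsilon$ itself in the second part.

\begin{coro}
Let $f$ be $\varepsilon$-uniformly convex with constant $\delta$, and suppose that $\breve f$ is proper.
\begin{enumerate}
\item $f$ is bounded below and $\liminf_{\|x\|\to\infty}f(x)/\|x\|^2\geq\delta/(2\varepsilon^2)$.
\item Let $x_0\in X$ and $x_0^*\in X^*$ satisfy $(f+x_0^*)(x_0)<\inf(f+x_0^*)+\delta/2$. If $\|x^*-x_0^*\|<\delta/(2\varepsilon)$ and $x$ minimizes $f+x^*$, then $\|x-x_0\|<\varepsilon$.
\item If $f=\breve f$, such a pair $(x,x^*)$ exists for every $x_0^*\in X^*$.
\end{enumerate}
\end{coro}

\noindent
{\bf Proof.} For $x,y\in\dom(f)$ with $s=\|x-y\|/\varepsilon\geq1$, Lemma \ref{doubling} gives both $\Delta_f(x,y)\geq\delta s^2/4$ and $\Delta_f(x,y)\geq\delta s/2$.

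(1) Since $\breve f$ is proper, $f$ has a continuous affine minorant $a$, so it is bounded below on bounded sets. Fix $y\in\dom(f)$. For $\|x-y\|\geq\varepsilon$ we have
$$ f(x)\geq2a\left(\frac{x+y}{2}\right)-f(y)+\frac{\delta\|x-y\|^2}{2\varepsilon^2}, $$
and both assertions follow.

(2) Put $g=f+x^*$ and suppose $s=\|x-x_0\|/\varepsilon\geq1$. As $\Delta_g=\Delta_f$ and $x$ minimizes $g$, we reach the contradiction
$$ \delta s\leq2\Delta_g(x,x_0)\leq g(x_0)-g(x)<\frac{\delta}{2}+(x^*-x_0^*)(x_0-x)\leq\frac{\delta}{2}+\frac{\delta s}{2}. $$

(3) By the Br{\o}ndsted--Rockafellar theorem \cite[Theorem 4.3.2]{BV}, a proper lower semicontinuous convex function that is bounded below on a Banach space has subgradients of arbitrarily small norm. This applies to $f+x_0^*$ by (1). Take $u^*\in\partial(f+x_0^*)(x)$ with $\|u^*\|<\delta/(2\varepsilon)$, and let $x^*=x_0^*-u^*$.\findemo\\

An $\varepsilon$-separated dyadic tree of height $0$ is a single point, its root. One of height $n+1$ is formed by two such trees of height $n$, whose roots are at distance at least $\varepsilon$, together with the midpoint of those roots as the new root. The following result gives the equality of the two infima in \cite[Theorem 1.5]{GR}. The height function and the Lipschitz regularization are taken from \cite[Theorem 4.4 and Proposition 5.4]{GR}.

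\begin{coro}
Let $C\subset X$ be a nonempty closed convex set.
\begin{enumerate}
\item If there is a bounded $\varepsilon$-uniformly convex function on $C$, then the $\varepsilon$-separated dyadic trees in $C$ have bounded height.
\item If those trees have height at most $N$, then for each $\varepsilon'>\varepsilon$ there is a convex, Lipschitz and $\varepsilon'$-uniformly convex function $\phi:C\to[0,1]$.
\end{enumerate}
\end{coro}

\noindent
{\bf Proof.} (1) Along a suitable branch of the tree, the function increases by at least its constant $\delta$ at every step.

(2) Let $h(x)$ be the greatest height of such a tree with root $x\in C$. Put $f=2^{-h}$ on $C$ and $f=+\infty$ elsewhere. If $x,y\in C$ and $\|x-y\|\geq\varepsilon$, cutting two trees to a common height and joining them gives $h(\frac{x+y}{2})\geq\min\{h(x),h(y)\}+1$. Hence
$$ \Delta_f(x,y)\geq\tfrac12\min\{f(x),f(y)\}\geq2^{-N-1}. $$
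So Theorem \ref{main} applies, and $0\leq\breve f\leq1$ on $C$. With $L=4/(\varepsilon'-\varepsilon)$, the function
$$ \phi(x)=\inf\{\breve f(u)+L\|x-u\|:u\in C\},\qquad x\in C, $$
is convex and $L$-Lipschitz, with values in $[0,1]$. The infimum may be restricted to $\|x-u\|\leq1/L$. Let $x,y\in C$ with $\|x-y\|\geq\varepsilon'$, and let $u,v\in C$ be within $1/L$ of $x,y$ respectively. Then $\|u-v\|\geq(\varepsilon+\varepsilon')/2$, so (\ref{eq-main}) yields
$$ \phi\left(\frac{x+y}{2}\right)\leq\frac{\breve f(u)+L\|x-u\|}{2}+\frac{\breve f(v)+L\|y-v\|}{2}-\frac{\varepsilon'-\varepsilon}{2^{N+2}\varepsilon}. $$
Taking the infimum over $u$ and $v$ completes the proof.\findemo

\end{document}
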